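\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{Main}[1]{\par\medskip\noindent{\bf Theorem #1.}\sl}{\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\;dx}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfC}{\mathsf C}

\begin{document}
\title{An elementary proof of the logarithmic Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the weighted logarithmic Hardy inequality of del Pino, Dolbeault, Filippas and Tertikas by writing a probability density as the product of its conditional densities and applying Jensen's inequality to each factor. The argument takes a few lines and is the same in all dimensions. It uses neither Sobolev's inequality nor those of Caffarelli, Kohn and Nirenberg. The same factorization yields the sharp constant for radial functions, and shows that in the basic case this constant is valid for all functions. The known range of symmetry breaking is recovered with an explicit test function.
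\end{abstract}
\maketitle

\section{Introduction and main results}

In dimension $d\ge3$, Hardy's inequality
\[
\frac{(d-2)^2}4\ird{\frac{u^2}{|x|^2}}\le\ird{|\nabla u|^2}
\]
bounds a quadratic quantity by the Dirichlet energy. Del Pino, Dolbeault, Filippas and Tertikas \cite{DDFT} discovered that the energy still controls the left hand side when a scale invariant logarithmic factor is inserted in it. They extended this \emph{logarithmic Hardy inequality} to power weights, found the best constant for radial functions, and showed that for some parameters non-radial functions need a larger one. Existence and symmetry of extremals were studied afterwards in \cite{DE,DETT,DEFT}, and more general weights in \cite{Das}.

The proof in \cite{DDFT}, like the one in \cite{Das}, differentiates H\"older's inequality with respect to an exponent. In its shortest form, this step is Jensen's inequality, also called the logarithmic H\"older inequality in this context; see \cite{DE,CKR}. It reduces the problem to an estimate of a weighted $L^p$ norm with $p>2$, and that estimate, which contains the analysis, is quoted. In general it is an inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}. For the explicit bound on the constant, it is the sharp Sobolev inequality of Aubin and Talenti \cite{Aubin,Talenti}. This route requires a separate argument for $d=1$ and misses an endpoint for $d=2$. One can also view a cylinder as a submanifold and invoke the logarithmic Sobolev inequalities of \cite{Brendle,BK}, which rest on the Alexandrov-Bakelman-Pucci method or on optimal transport.

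Our aim is to show that none of these inputs is needed. The entropy of a density is a sum of $d$ conditional entropies, and each of them can be estimated with the fundamental theorem of calculus on a line.

\medskip Let $d\ge1$ and $a<(d-2)/2$, and set
\[
\sigma:=\frac{d-2-2\,a}2\;,\qquad\sfE[u]:=\ird{\frac{|\nabla u|^2}{|x|^{2a}}}\;.
\]
The space $\mathcal D^{1,2}_a(\R^d)$ is the completion of $\mathcal D(\R^d\setminus\{0\})$ for the norm $\sfE^{1/2}$. It contains $\mathcal D(\R^d)$, because a cut-off at distance $\varepsilon$ from the origin has energy $O(\varepsilon^{2\sigma})$. Functions are real valued, which is no restriction since $u$ can be replaced by $|u|$. We call $u$ \emph{normalized} if $\ird{|x|^{-2(a+1)}\,u^2}=1$. For such functions we consider the inequality
\begin{equation}\label{LH}
\ird{\frac{u^2}{|x|^{2(a+1)}}\,\log\left(|x|^{2\sigma}u^2\right)}\le2\,\gamma\,\log\big(\sfC\,\sfE[u]\big)\,.
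\end{equation}
The proofs will show that the left hand side is well defined in $[-\infty,\infty)$. We write $\sfC_{\rm GLH}$ for the best constant in \eqref{LH}, and $\sfC_{\rm LH}$ for its value in the basic case $a=0$, $\gamma=d/4$, $d\ge3$. The theorems are lettered as in \cite{DDFT}. The first one concerns the basic case.

\begin{Main}{A} If $d\ge3$, $a=0$ and $\gamma=d/4$, then \eqref{LH} holds for all normalized functions, and
\[
\sfC_{\rm LH}=\frac4d\,\frac{\Gamma(d/2)^{2/d}}{\pi\,(8\,\pi\,e)^{1/d}}\left[\frac{d-1}{(d-2)^2}\right]^{1-\frac1d}<\ \mathsf S:=\frac1{\pi\,d\,(d-2)}\left[\frac{\Gamma(d)}{\Gamma(d/2)}\right]^{\frac2d}.
\]
\end{Main}

Here $\mathsf S$ is the best constant in Sobolev's inequality, and the statement in \cite{DDFT} is that $\sfC_{\rm LH}\le\mathsf S$. We have not found the exact value of $\sfC_{\rm LH}$ in the literature. In particular, the symmetry range of \cite{DEFT} is contained in $\sigma^2<(d-1)(\gamma-3/4)$, which excludes the basic case. The general inequality is as follows.

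\begin{Main}{A'} For every $d\ge1$, $a<(d-2)/2$ and $\gamma\ge d/4$, Inequality \eqref{LH} holds for all normalized $u\in\mathcal D^{1,2}_a(\R^d)$, and
\[
\sfC_{\rm GLH}\le\sigma^{-2}\left(\sigma+\left|a+\tfrac12\right|\right)^{\frac d{2\gamma}}.
\]
\end{Main}

This includes the endpoint $d=2$, $\gamma=1/2$, which is excluded in \cite{DDFT}. The next two results are those of \cite{DDFT}, and only their proofs differ. With the conventions $|\mathbb S^0|=2$ and $0^0=1$, let
\begin{equation}\label{Cstar}
N:=4\,\gamma-1\;,\qquad\kappa:=\frac2{\pi\,e\,|\Sph|^2}=\frac{\Gamma(d/2)^2}{2\,\pi^{d+1}\,e}\;,\qquad\sfC^*_{\rm GLH}:=\frac1{4\,\gamma}\left[\kappa\left(\frac N{\sigma^2}\right)^{\!N}\right]^{\frac1{4\gamma}}.
\end{equation}

\begin{Main}{B'} For every $d\ge1$, $a<(d-2)/2$ and $\gamma\ge1/4$, the best constant in \eqref{LH} among radial functions is $\sfC^*_{\rm GLH}$. When $\gamma>1/4$, it is attained by the normalized multiples of $|x|^{-\sigma}\exp\big(-\frac{\sigma^2}N\,(\log|x|)^2\big)$.
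\end{Main}

\begin{Main}{C} If $d\ge2$, $a<-1/2$ and $\frac d4\le\gamma<\frac14+\frac{\sigma^2}{d-1}$, then $\sfC_{\rm GLH}>\sfC^*_{\rm GLH}$. In particular no radial function is optimal.
\end{Main}

As in \cite{CW,DDFT}, we shall use the Emden-Fowler transformation
\[
u(x)=|x|^{-\sigma}\,w(s,\omega)\;,\qquad(s,\omega)=\big(-\log|x|\,,\,x/|x|\big)\in\mathcal C:=\R\times\Sph\;.
\]
For $d=1$, the cylinder $\mathcal C$ consists of two lines. Denote by $\|\cdot\|$ the $L^2$ norm and by $\sfH[f]:=\int f^2\log f^2$ the entropy, both on the space where the function is defined. Polar coordinates give
\begin{equation}\label{EF}
\ird{\frac{u^2}{|x|^{2(a+1)}}}=\|w\|^2\,,\qquad\sfE[u]=\|\partial_sw\|^2+\|\nabla_\omega w\|^2+\sigma^2\,\|w\|^2\,,
\end{equation}
since the cross term $2\,\sigma\,w\,\partial_sw$ has integral zero. Thus $\mathcal D^{1,2}_a(\R^d)$ is identified with $H^1(\mathcal C)$, and \eqref{EF} contains Hardy's inequality: $\sfE[u]\ge\sigma^2$ for normalized $u$. The left hand side of \eqref{LH} is $\sfH[w]$, so our statements also cover the cylindrical versions in \cite{DDFT}.

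\medskip Section~\ref{Sec:Main} contains the whole proof of Theorem~A' and can be read alone. The remaining sections deal with best constants: the radial one in Section~\ref{Sec:Radial}, that of Theorem~A in Section~\ref{Sec:Sharp}, and symmetry breaking in Section~\ref{Sec:Breaking}. No functional inequality is quoted in any of the proofs.

\section{Conditional densities. Proof of Theorem A'}\label{Sec:Main}

Let $\rho$ be a probability density on $\R^n$. Its marginals are $\rho_0:=1$ and $\rho_i(x_1,\dots,x_i):=\int\rho\;dx_{i+1}\cdots dx_n$, and its conditional densities are $p_i:=\rho_i/\rho_{i-1}$. Where $\rho_{i-1}$ is $0$ or $\infty$, we take for $p_i$ a fixed probability density in the variable $x_i$. Then
\begin{equation}\label{Chain}
\rho=p_1\,p_2\cdots p_n\quad\mbox{a.e.}\qquad\mbox{and}\qquad\int_\R p_i\;dx_i=1\;.
\end{equation}

\begin{proof}[Proof of Theorem A'] Let $u$ be normalized. We apply \eqref{Chain} with $n=d$ to the density $\rho:=|x|^{-2(a+1)}\,u^2$, and set $V:=|x|\,\rho$. We have
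\begin{equation}\label{Grad}
\frac12\,\nabla V=\frac u{|x|^{a+1}}\,\frac{\nabla u}{|x|^a}-\left(a+\tfrac12\right)\rho\,\frac x{|x|}
\end{equation}
and, for each $i$,
\begin{equation}\label{Line}
V(x)\le\frac12\int_\R|\partial_iV|\;dx_i\quad\mbox{for a.e. }x\;.
\end{equation}
Indeed, \eqref{Line} is the fundamental theorem of calculus if $u\in\mathcal D(\R^d\setminus\{0\})$. It extends to all $u$ because, by \eqref{EF} and \eqref{Grad}, the map $u\mapsto\nabla V$ is continuous from $\mathcal D^{1,2}_a(\R^d)$ to $L^1(\R^d)$.

The left hand side of \eqref{LH} is the integral of $\rho\,\log(|x|^d\rho)$. We give one factor $|x|$ to each $p_i$ and use Jensen's inequality for the measure $\rho\,dx$:
\begin{equation}\label{Key}
\ird{\rho\,\log\big(|x|^d\rho\big)}=\sum_{i=1}^d\ird{\rho\,\log\big(|x|\,p_i\big)}\le\sum_{i=1}^d\log\ird{V\,p_i}\le d\,\log\left(\frac12\ird{|\nabla V|}\right).
\end{equation}
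The last step follows from \eqref{Line}, whose right hand side does not depend on $x_i$, and from $\int p_i\,dx_i=1$. It also shows that $|x|\,p_i\in L^1(\rho\,dx)$, so that each $\rho\,\log(|x|\,p_i)$ has an integrable positive part and the splitting is legitimate.

By \eqref{Grad}, the Cauchy-Schwarz inequality and $\sfE[u]\ge\sigma^2$,
\[
\frac12\ird{|\nabla V|}\le\sfE[u]^{\frac12}+\left|a+\tfrac12\right|\le\left(\sigma+\left|a+\tfrac12\right|\right)\left(\frac{\sfE[u]}{\sigma^2}\right)^{\!\frac12}\le\left(\sigma+\left|a+\tfrac12\right|\right)\left(\frac{\sfE[u]}{\sigma^2}\right)^{\!\frac{2\gamma}d}.
\]
Inserting this in \eqref{Key} proves the theorem.
\end{proof}

The use of \eqref{Line} in each coordinate direction goes back to the proof of Sobolev's inequality by Gagliardo \cite{Gagliardo} and Nirenberg \cite{Nirenberg}. They combine the $d$ estimates with an iterated H\"older inequality. Here this is done by the chain rule for entropy, a standard device of information theory (see for instance \cite{Han}), and no exponent $p>2$ appears.

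\section{The radial case. Proof of Theorem B'}\label{Sec:Radial}

To obtain sharp constants, we compare each $p_i$ with a Gaussian. The outcome is the Euclidean logarithmic Sobolev inequality of Stam, Gross and Weissler \cite{Stam,Gross,Weissler}, with one scale for each coordinate. We include a proof for completeness. It is the known transport argument (compare \cite{Cordero}), carried out with Knothe's map \cite{Knothe}.

\begin{lem}\label{Lem:LS} If $f\in H^1(\R^n)$ and $\|f\|=1$, then $\sfH[f]\le\frac12\sum_{i=1}^n\log\big(\frac2{\pi e}\,\|\partial_if\|^2\big)$.
\end{lem}

\begin{proof} Apply \eqref{Chain} to $\rho=f^2$ and fix $i$. Let $\varphi$ be the standard Gaussian density on $\R$ and $\Phi$ its distribution function. For given $x_1,\dots,x_{i-1}$, define
\[
T:=\Phi^{-1}\left(\int_{-\infty}^{x_i}p_i\;dt\right)
\]
on the open interval $I$ of those $x_i$ for which it is finite. As a function of $x_i$, it is nondecreasing and locally absolutely continuous, and $p_i=\varphi(T)\,\partial_iT$. Hence $\int_IT^2\,p_i\,dx_i=1$, and so $\int T^2\rho\,dx=1$.

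On almost every line in the direction $x_i$, the function $\rho$ is absolutely continuous, vanishes outside $I$ and tends to $0$ at infinity. Bound $\rho$ by the integral of $|\partial_i\rho|$ up to the right end of $I$ where $T>0$, and from the left end where $T<0$. Fubini's theorem then gives $\int_I\rho\,\partial_iT\,dx_i\le\int_I|\partial_i\rho|\,|T|\,dx_i$. Therefore $\int\rho\,\partial_iT\,dx\le2\,\|\partial_if\|\,\|f\,T\|=2\,\|\partial_if\|$, and by Jensen's inequality
\[
\int_{\R^n}\rho\,\log p_i\;dx=-\tfrac12\,\log(2\,\pi\,e)+\int_{\R^n}\rho\,\log\partial_iT\;dx\le\tfrac12\,\log\left(\tfrac2{\pi e}\,\|\partial_if\|^2\right).
\]
It remains to sum over $i$.
\end{proof}

The form of $\sfC^*_{\rm GLH}$ comes from the arithmetic-geometric mean inequality $X\,(Y/N)^N\le\big(\frac{X+Y}{N+1}\big)^{N+1}$. For $N>0$ and $X$, $Y>0$, it can be written as
\begin{equation}\label{AG}
\frac12\,\log(\kappa\,X)+\frac N2\,\log\frac Y{\sigma^2}\le2\,\gamma\,\log\big(\sfC^*_{\rm GLH}\,(X+Y)\big)\,,\quad\mbox{with equality if }Y=N\,X\;.
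\end{equation}

\begin{proof}[Proof of Theorem B'] Let $w$ depend only on $s$, with $\|w\|=1$. Lemma~\ref{Lem:LS} with $n=1$ and $f=|\Sph|^{1/2}\,w$ gives $\sfH[w]\le\frac12\log(\kappa\,\|\partial_sw\|^2)$. This is an equality for the Gaussians $w_\lambda(s):=|\Sph|^{-1/2}\,(2\lambda/\pi)^{1/4}\,e^{-\lambda s^2}$, which satisfy
\begin{equation}\label{Gauss}
\|w_\lambda\|=1\;,\qquad\|\partial_sw_\lambda\|^2=\lambda\;,\qquad\sfH[w_\lambda]=\tfrac12\,\log(\kappa\,\lambda)\;.
\end{equation}
If $\gamma>1/4$, apply \eqref{AG} with $X=\|\partial_sw\|^2$ and $Y=\sigma^2$. This proves \eqref{LH} with $\sfC=\sfC^*_{\rm GLH}$, and equality holds for $w_\lambda$ with $\lambda=\sigma^2/N$. If $\gamma=1/4$, then $\sfC^*_{\rm GLH}=\kappa$ and \eqref{LH} follows from $\|\partial_sw\|^2\le\sfE[u]$. The constant is seen to be optimal by letting $\lambda\to\infty$ in \eqref{Gauss}.
\end{proof}

\section{The sharp constant. Proof of Theorem A}\label{Sec:Sharp}

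For non-radial functions, we multiply $w$ by a profile in a new radial variable and apply Lemma~\ref{Lem:LS} in $\R\times\R^d$.

\begin{prop}\label{Prop:Cyl} Let $d\ge3$ and $\alpha:=(d-2)/2$. If $w\in H^1(\mathcal C)$ and $\|w\|=1$, then
\[
\sfH[w]\le\frac12\,\log\big(\kappa\,\|\partial_sw\|^2\big)+\frac{d-1}2\,\log\left(1+\frac{\|\nabla_\omega w\|^2}{\alpha^2}\right).
\]
\end{prop}

\begin{proof} For $m\ge\alpha$ and $(s,x)\in\R\times\R^d$, let
\[
f(s,x):=w\big(s,x/|x|\big)\,R(|x|)\;,\qquad R(r)^2:=\frac2{\Gamma(m+1)}\,r^{2(m-\alpha)}\,e^{-r^2}\,.
\]
Under the probability measure $R^2\,r^{d-1}\,dr$, the variable $t=r^2$ has density $t^m\,e^{-t}/\Gamma(m+1)$. The mean values of $t$, $1/t$ and $\log t$ are therefore $m+1$, $1/m$ and $\psi(m+1)$, where $\psi=\Gamma'/\Gamma$. Using $R'/R=(m-\alpha)/r-r$, we find
\[
\|f\|=1\;,\quad\|\partial_sf\|=\|\partial_sw\|\;,\quad\|\nabla_xf\|^2=1+\frac{\alpha^2+\|\nabla_\omega w\|^2}m\;,\quad\sfH[f]=\sfH[w]+h(m)\;,
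\]
with $h(m):=\log2-\log\Gamma(m+1)+(m-\alpha)\,\psi(m+1)-m-1$. The axis $x=0$ has codimension $d\ge3$ and is removable, so $f\in H^1(\R^{d+1})$.

Choose $m=\alpha+\|\nabla_\omega w\|^2/\alpha$, so that $\|\nabla_xf\|^2=d/2$. Lemma~\ref{Lem:LS}, together with the concavity of the logarithm for the $d$ derivatives in $x$, gives
\[
\sfH[w]+h(m)\le\frac12\,\log\left(\frac2{\pi e}\,\|\partial_sw\|^2\right)-\frac d2\,\log(\pi\,e)=\frac12\,\log\big(\kappa\,\|\partial_sw\|^2\big)+h(\alpha)\;,
\]
because $h(\alpha)=\log|\Sph|-\frac d2\log(\pi\,e)$. It remains to show that $h(\alpha)-h(m)\le\frac{d-1}2\log(m/\alpha)$. For $z\ge\alpha$, we have
\[
\psi'(z+1)+\frac1{2\,z^2}=\frac12\sum_{k\ge0}\left(\frac1{(z+k)^2}+\frac1{(z+k+1)^2}\right)\ge\sum_{k\ge0}\frac1{(z+k)(z+k+1)}=\frac1z\;,
\]
and hence
\[
-\,h'(z)=1-(z-\alpha)\,\psi'(z+1)\le\frac\alpha z+\frac{z-\alpha}{2\,z^2}\le\frac{d-1}{2\,z}\;.
\]
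An integration from $\alpha$ to $m$ completes the proof.
\end{proof}

Separating the two factors of the cylinder is also the idea of \cite[Section~4]{DDFT}, where linear forms of the logarithmic Sobolev inequality are tensorized. On the sphere alone, an estimate slightly stronger than our angular term follows from the curvature-dimension condition; see \cite[Chapter~6]{BGL}. The lifting above lets us do without it.

\begin{proof}[Proof of Theorem A] Let $a=0$ and $\gamma=d/4$, so that $\sigma=\alpha$ and $N=d-1$. By Proposition~\ref{Prop:Cyl} and \eqref{AG} with $X=\|\partial_sw\|^2$ and $Y=\sigma^2+\|\nabla_\omega w\|^2$, Inequality \eqref{LH} holds with $\sfC=\sfC^*_{\rm GLH}$. This is optimal by Theorem~B', and \eqref{Cstar} gives the stated value of $\sfC_{\rm LH}$.

By the duplication formula, $\mathsf S=\frac4{d\,(d-2)}\,|\mathbb S^d|^{-2/d}$. Consequently
\[
\left(\frac{\sfC_{\rm LH}}{\mathsf S}\right)^{\!d}=\left[\frac1e\left(1+\frac1{d-2}\right)^{\!d-2}\right]\left[\frac{d-1}{2\,\pi}\,\frac{|\mathbb S^d|^2}{|\Sph|^2}\right].
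\]
Both brackets are smaller than $1$, the second one because
\[
\frac{|\mathbb S^d|}{|\Sph|}=\int_{-\pi/2}^{\pi/2}(\cos t)^{d-1}\,dt<\int_\R e^{-(d-1)\,t^2/2}\,dt=\sqrt{\frac{2\,\pi}{d-1}}\;.\qedhere
\]
\end{proof}

\section{Symmetry breaking. Proof of Theorem C}\label{Sec:Breaking}

As in \cite{CW,FS,DDFT}, we perturb the radial extremal by a first spherical harmonic. A perturbation of product form makes the spectral analysis of those papers unnecessary here.

\begin{proof}[Proof of Theorem C] Let $\mu$ be the uniform probability measure on $\Sph$. For small $\varepsilon>0$, set
\[
g(\omega):=\sqrt{1+2\,\varepsilon\,\omega_1}\;,\qquad Y:=\sigma^2+\int_\Sph|\nabla g|^2\,d\mu\;,\qquad w(s,\omega):=w_{Y/N}(s)\,g(\omega)\;.
\]
Then $\|w\|=1$, and the corresponding function $u$ has energy $\sfE[u]=Y/N+Y$. By \eqref{Gauss} and the equality case of \eqref{AG},
\[
\sfH[w]-2\,\gamma\,\log\big(\sfC^*_{\rm GLH}\,\sfE[u]\big)=\int_\Sph g^2\log g^2\,d\mu-\frac N2\,\log\frac Y{\sigma^2}\;.
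\]
Since $\int\omega_1^2\,d\mu=1/d$ and $|\nabla\omega_1|^2=1-\omega_1^2$, the right hand side equals
\[
\frac{2\,\varepsilon^2}d\left(1-\frac{N\,(d-1)}{4\,\sigma^2}\right)+O(\varepsilon^3)\;.
\]
The assumption on $\gamma$ means that $N\,(d-1)<4\,\sigma^2$. Hence \eqref{LH} fails with $\sfC=\sfC^*_{\rm GLH}$ for small $\varepsilon$.
\end{proof}

\section*{Concluding remarks}

Estimate \eqref{Key} uses no special property of the weight $|x|$. For any probability density $\rho$ and any positive weight $W$ such that $W\rho\in W^{1,1}(\R^d)$, the same line gives
\[
\ird{\rho\,\log\big(W^d\rho\big)}\le d\,\log\left(\frac12\ird{|\nabla(W\rho)|}\right).
\]
Up to the value of the constant, $W=1$ yields the logarithmic Sobolev inequality and $W=|x|$ the logarithmic Hardy inequality.

The proof of Theorem~A needs only $\sigma\le\alpha$ and $N\ge d-1$ to pass from Proposition~\ref{Prop:Cyl} to \eqref{AG}. Thus $\sfC_{\rm GLH}=\sfC^*_{\rm GLH}$ whenever $d\ge3$, $0\le a<(d-2)/2$ and $\gamma\ge d/4$. We do not determine the exact boundary of the symmetry region for $a<0$.

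\end{document}
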